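\documentclass[reqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ent}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{JKO estimates for Keller-Segel on convex domains:\\ Sobolev and Lipschitz bounds, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the JKO scheme for the parabolic-elliptic Keller-Segel model on an arbitrary bounded convex planar domain. In the whole subcritical range we prove that the $W^{1,p}$ norm of $\rho^{1/p}$, for every $1\le p<\infty$, and the Lipschitz constant of $\log\rho$ stay bounded, uniformly in time and in the time step, as soon as they are finite initially. If the initial datum only has finite entropy, the scheme produces these bounds with the optimal rates $t^{-1/2}$ and $t^{-1}$. At the critical mass the estimates hold on finite time intervals for small time steps, and they fail globally on the disc. In higher dimension they hold under an $L^r$ bound with $r>d/2$. The proofs use no second derivative of the chemo-attractant.
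\end{abstract}

\section{Short introduction}

This paper deals with first-order estimates on the JKO discretization \cite{JKO} of the Keller-Segel system
$$\partial_t\rho-\Delta\rho+\chi\nabla\cdot(\rho\nabla h[\rho])=0,\qquad -\Delta h[\rho]=\rho\ \text{ in }\Omega,\qquad h[\rho]=0\ \text{ on }\partial\Omega,$$
where $\rho$ is a probability density on a bounded convex domain $\Omega$, with no-flux boundary conditions, and $\chi>0$. For $1\le p\le\infty$ we measure regularity through
$$J_p(\rho):=\big\|\nabla\log\rho-\chi\nabla h[\rho]\big\|_{L^p(\rho)},\qquad I_p(\rho):=\|\nabla\log\rho\|_{L^p(\rho)}.$$
More precisely, $I_p(\rho)=p\|\nabla\rho^{1/p}\|_{L^p}$ for $p<\infty$ and $I_\infty(\rho)=\Lip(\log\rho)$, with value $+\infty$ when these norms are not finite.

The quantity $J_p^p$ was studied along the scheme by Di Marino and Santambrogio \cite{DS}, who denote it by $J_{(p)}$. Their main theorem is an iterable estimate for $p<2$, under an $L^r$ bound with $r=(4-p)/(2-p)$. In dimension two, for $\chi<8\pi$ and $\rho_0\in L^\infty$, it yields $J_p^p\le C+Ct^{1+\alpha}$ for every $\alpha>0$, along a suitable selection of minimizers. Elbar \cite{Elbar} then reached every finite $p$, in any dimension, given an $L^\infty$ bound on the scheme. His result concerns finite time intervals, smooth convex domains, and data bounded from above and away from zero. It rests on a logarithmic bound for $\|D^2h\|_\infty$, which leads to a doubly exponential growth in time. Both proofs use Calder\'on-Zygmund estimates for $D^2h$ with exponents larger than $2$, which are not available on a general convex domain.

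We remove the restrictions on $p$, on the time horizon, on the boundary and on the initial density. If $d=2$, $\chi<8\pi$ and $\rho_0$ has finite entropy, then every JKO sequence, with any time step $\tau$, satisfies at time $t_n=n\tau$
\begin{gather*}
J_p(\rho_n)\le C(1+t_n^{-1/2})\quad(p<\infty),\qquad J_\infty(\rho_n)\le C(1+t_n^{-1}),\\
\sup_{n\ge1}J_p(\rho_n)\le C\quad\text{if }I_p(\rho_0)<\infty\qquad(1\le p\le\infty),
\end{gather*}
with constants independent of $\tau$ and $n$. The same holds for $I_p$. The two exponents are optimal, and so is the threshold $8\pi$. For $\chi=8\pi$ we obtain the same bounds on finite time intervals. No preliminary $L^\infty$ estimate is needed: the bound $\|\rho_n\|_\infty\le C(1+1/t_n)$ comes out of the proof. On the whole space, an $L^\infty$ smoothing effect has recently been derived from the JKO scheme in \cite{LM}. We do not treat initial data with infinite entropy. In dimension $d\ge3$, where the energy is unbounded from below, our result is conditional on an $L^r$ bound, with any $r>d/2$ independent of $p$.

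The main point is to treat the chemo-attractant as a potential which is merely Lipschitz. For $p<\infty$ we keep the remainder in the five-gradients inequality of \cite{DMSV}, as was done in \cite{ST,Elbar}. Those papers use the remainder after proving that the transport maps are $C^1$-close to the identity. We show instead that the part of the remainder coming from the contracting directions of the map always absorbs the drift. For $p=\infty$ we double the variables in the Monge-Amp\`ere equation of one step. This method comes from the theory of elliptic and parabolic equations \cite{IL,AC}, and the Harnack inequality that it gives here is modelled on Hamilton's gradient estimate \cite{Ham}. Other pointwise estimates on the JKO scheme, for more regular potentials or without drift, can be found in \cite{Lee,FS,CS,Cou}.

Section 2 collects the background. Sections 3 and 4 contain the integral and the pointwise estimates for Lipschitz potentials. Section 5 applies them to Keller-Segel: the result in arbitrary dimension is Theorem \ref{thm:cond}, and the two-dimensional one is Theorem \ref{thm:main}.

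\section{Preliminaries on the JKO scheme}

Throughout the paper $\Omega\subset\R^d$, $d\ge2$, is open, bounded and convex, with diameter $D_\Omega$. The time step $\tau>0$ is arbitrary and $t_n=n\tau$. We write $\Ent(\rho)=\int\rho\log\rho$ and refer to \cite{OTAM} for optimal transport.

Given $V\in L^\infty(\Omega)$ and a probability $\eta$ on $\overline\Omega$, we call $S_V\eta$ the unique minimizer of
$$\rho\mapsto\Ent(\rho)+\int V\,d\rho+\frac{W_2^2(\rho,\eta)}{2\tau}.$$
A probability density $\rho$ equals $S_V\eta$ if and only if
\begin{equation}\label{EL}
\rho=e^{u-V},\qquad \tfrac12|x|^2+\tau u\ \text{ is convex},\qquad T_\#\rho=\eta\quad\text{for }T:=id+\tau\nabla u .
\end{equation}
These conditions say that $-\tau u$ is a Kantorovich potential, and they are sufficient because the problem is convex. Their necessity is proved in \cite[Chapter 8]{OTAM} for Lipschitz $V$, and Lemma \ref{stab} below extends it to bounded $V$. We always write $Z=\nabla u$. For a.e. $x$ and all $y$ we have
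\begin{equation}\label{semi}
|Z(x)|\le\frac{D_\Omega}\tau,\qquad u(y)\ge u(x)+Z(x)\cdot(y-x)-\frac{|x-y|^2}{2\tau}.
\end{equation}

\begin{lemma}\label{stab}
Let $\Omega_j$ be convex open sets increasing to $\Omega$, let $V_j\to V$ boundedly and a.e., and let $\eta_j\rightharpoonup\eta$. Suppose that $(\rho_j,u_j)$ satisfies \eqref{EL} on $\Omega_j$ with data $V_j,\eta_j$. Then $\sup_{\Omega_j}|u_j-u|\to0$ and $\nabla u_j\to\nabla u$ boundedly and a.e., where $(\rho,u)$ satisfies \eqref{EL} with data $V,\eta$.
\end{lemma}
\begin{proof}
The $u_j$ are equi-Lipschitz, and equi-bounded since $\int e^{u_j-V_j}=1$. Hence a subsequence converges uniformly, and the gradients converge a.e. by semiconvexity. All of \eqref{EL} passes to the limit, which is therefore unique.
\end{proof}

We say that we are in the \emph{smooth setting} when $\Omega$ is smooth and uniformly convex, and $\log\eta$ and the potentials are smooth on $\overline\Omega$. Then $\log\rho$ is Lipschitz, so by Caffarelli's theorem \cite{Caf} we have $u\in C^2(\overline\Omega)$, and $T$ is a $C^1$ diffeomorphism of $\overline\Omega$ with $DT=I+\tau DZ$ positive definite. If $\nu$ denotes the outer normal, then
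\begin{equation}\label{bdry}
Z\cdot\nu\le0,\qquad (Z\circ T^{-1})\cdot\nu\ge0,\qquad \nu\cdot(\nu\circ T)>0\qquad\text{on }\partial\Omega.
\end{equation}
The first two inequalities follow from the convexity of $\Omega$. For the third, $T$ preserves $\Omega$ and $\partial\Omega$, so $DT(y)\nu(Ty)$ is a positive multiple of $\nu(y)$, and $DT(y)$ is positive definite.

To reduce to the smooth setting we exhaust $\Omega$ by smooth uniformly convex sets $\Omega_j\Subset\Omega$, mollify the data, and apply Lemma \ref{stab}. When $\log\eta$ and the potentials are Lipschitz we mollify them all with the same kernel, and then add to $\log\eta$ a normalizing constant, which tends to $0$. Their gradients converge boundedly and a.e. Linear inequalities between translates of these functions, such as moduli of continuity, are preserved up to that constant.

We use the five-gradients inequality \cite{DMSV} (see \cite[Lemma 2.1]{DS}) in the following form. If $\rho=S_V\eta$ with $V$ Lipschitz, $\eta\in W^{1,1}(\Omega)$ and $1\le p<\infty$, then
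$$\int|Z|^{p-2}Z\cdot\big((\nabla\log\eta)\circ T-\nabla\log\rho\big)\,d\rho\ge0,$$
the integrand being $0$ where $Z=0$. Since $\nabla\log\rho=Z-\nabla V$, H\"older's inequality gives
\begin{equation}\label{crude}
\|Z\|_{L^p(\rho)}\le I_p(\eta)+\|\nabla V\|_{L^p(\rho)},
\end{equation}
and the case $p=\infty$ follows by taking the limit.

Concerning the Poisson equation, we need two facts which hold on every bounded convex domain \cite{Fromm}. The Dirichlet Green function satisfies
\begin{equation}\label{green}
|\nabla_xG(x,y)|\le C|x-y|^{1-d},
\end{equation}
and, for $1<s<\infty$ with dual exponent $s'$,
\begin{equation}\label{CZ}
\|\nabla h[f]\|_s\le C\sup\Big\{\int f\phi\ :\ \phi\in C_c^\infty(\Omega),\ \|\nabla\phi\|_{s'}\le1\Big\}.
\end{equation}

The Keller-Segel energy is $\FF(\rho)=\Ent(\rho)-\frac\chi2\int h[\rho]\,d\rho$, with $\FF=+\infty$ when $\Ent=+\infty$. A \emph{JKO sequence} is one in which each $\rho_n$, $n\ge1$, minimizes $\FF+W_2^2(\cdot,\rho_{n-1})/2\tau$. Most of our arguments only use the optimality conditions.

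\begin{definition}
A finite or infinite sequence of probabilities $(\rho_n)_{n\ge0}$ is a \emph{Keller-Segel chain} if, for $n\ge1$, we have $\rho_n\in L^\infty$ and $\rho_n=S_{V_n}\rho_{n-1}$ with $V_n=-\chi h[\rho_n]$.
\end{definition}

By \eqref{green}, $V_n$ and $\log\rho_n$ are Lipschitz for $n\ge1$. For $d\ge3$ the definition covers constrained or penalized schemes such as that of \cite{Elbar}, as long as the extra term is absent from the optimality condition.

\begin{lemma}\label{chain}
If $d=2$, every JKO sequence is a Keller-Segel chain.
\end{lemma}
\begin{proof}
We have $0\le G\le\frac1{2\pi}\log(D_\Omega/|x-y|)$. Since $ab\le a\log a+e^b$ and $\Ent(\rho_n)<\infty$, the potential $V_n$ is bounded. The interaction term in $\FF$ is concave, so it lies below its linearization at $\rho_n$. Hence $\rho_n$ also minimizes the linearized problem, i.e. $\rho_n=S_{V_n}\rho_{n-1}$, and it is bounded by \eqref{EL}.
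\end{proof}

\section{Sobolev estimates for Lipschitz potentials}

In this section $\rho=S_V\eta$ with $\Lip(V)\le\Lambda$ and $\Lambda\ge1$. We set
$$\jb z=(1+|z|^2)^{1/2},\qquad j_s=\int\jb Z^s\,d\rho .$$
Constants depend only on $d$ and on the exponents. In the smooth setting we write $DZ=N^+-N$, where $N^+,N\ge0$ are the positive and negative parts of this symmetric matrix. Note that $N\le I/\tau$. The first lemma says that $N$ controls everything else.

\begin{lemma}\label{ibp}
In the smooth setting, for every $m\ge0$,
\begin{equation}\label{eq:ibp}
j_{m+2}+\int\jb Z^m|DZ|\,d\rho\le C\int\jb Z^m|N|\,d\rho+C\Lambda j_{m+1}.
\end{equation}
Moreover, on any $\Omega$, for any probability $\eta$ and any $s\ge2$,
\begin{equation}\label{onestep}
j_s^{2/s}\le C(\tau^{-1}+\Lambda^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $E=I+m\,Z\otimes Z/\jb Z^2$, so that $I\le E\le(1+m)I$. By \eqref{bdry},
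$$0\ge\int\nabla\cdot(\rho\jb Z^mZ)\,dx=\int\jb Z^m\big(\tr(E\,DZ)+|Z|^2-Z\cdot\nabla V\big)\,d\rho.$$
Since $\tr(E\,DZ)\ge\tr N^+-(1+m)\tr N$, we obtain \eqref{eq:ibp}. Taking $m=s-2$ gives $j_s\le C\tau^{-1}j_{s-2}+C\Lambda j_{s-1}$, and \eqref{onestep} follows from Jensen's inequality. It extends to general data by Lemma \ref{stab}.
\end{proof}

The next lemma replaces the use of second derivatives of the potential.

\begin{lemma}\label{push}
In the smooth setting, let $g$ be a Lipschitz function such that $|Z|\le a$ on $\{g\ne0\}$. Then
$$\|T_\#g-g\|_{L^1}\le2\tau\int|g|\tr N\,dx+2\tau a\int|\nabla g|\,dx.$$
\end{lemma}
\begin{proof}
Treating $g_+$ and $g_-$ separately, we may suppose $g\ge0$. Let $\theta=\min\{1,\det DT\}$. As $g$ and $T_\#g$ have the same mass,
$$\tfrac12\|T_\#g-g\|_{L^1}=\int\big(g-(g\circ T)\det DT\big)_+\le\int(1-\theta)g+\int\theta\,(g-g\circ T)_+.$$
We have $1-\theta\le\tau\tr N$. The map $T_s=id+s\tau Z$ is injective from $\Omega$ into $\Omega$, and $\det DT_s\ge(\det DT)^s\ge\theta$ for $s\in[0,1]$. The last integrand vanishes where $g=0$, so its integral is at most
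$$\tau a\int_0^1\!\!\int|\nabla g|(T_s)\det DT_s\,dx\,ds\le\tau a\int|\nabla g|.\qedhere$$
\end{proof}

Let $p\ge1$ and $0\le\sigma\le1$, with $p+\sigma>1$. If $p>1$ we set $H(z)=\jb z^p$. If $p=1$ we set $H(z)=1+k(|z|)$, where $k(0)=k'(0)=0$ and $k''(s)=(1+s^2)^{-(1+\sigma)/2}$. In both cases $H\ge1$ is smooth, radial and comparable to $\jb z^p$, and
\begin{equation}\label{H}
|\nabla H|\le C\jb z^{p-1},\qquad c\jb z^{p-2-\sigma}I\le D^2H\le C\jb z^{p-2}I.
\end{equation}
The parameter $\sigma$ is there to include the case $p=1$.

\begin{proposition}\label{FP}
Suppose that $\log\eta$ is Lipschitz and $\Lip(V),\Lip(V_0)\le\Lambda$. Set $Z_0=\nabla\log\eta+\nabla V_0$. Then
$$\int H(Z)\,d\rho+c\tau j_{p+2-\sigma}\le\int H(Z_0)\,d\eta+C\tau\Lambda^2j_{p+\sigma}+C\int\jb Z^{p-1}|\nabla(V-V_0)|\,d\rho.$$
\end{proposition}
\begin{proof}
We may work in the smooth setting. Let $F=\nabla H(Z)$. By convexity of $H$,
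$$\int H(Z_0)\,d\eta-\int H(Z)\,d\rho\ge\int F\cdot(Z_0\circ T-Z)\,d\rho=A_1+A_2+\int F\cdot\nabla(V_0-V)\,d\rho,$$
where
$$A_1=\int (F\circ T^{-1})\cdot\nabla\eta\,dx-\int F\cdot\nabla\rho\,dx,\qquad A_2=\int\nabla V_0\cdot\big(T_\#(F\rho)-F\rho\big)\,dx.$$

We integrate by parts in $A_1$. The boundary terms are nonnegative by \eqref{bdry}, because $F$ is a nonnegative multiple of $Z$. Thus
$$A_1\ge\int\tr\big(DF\,(I-DT^{-1})\big)\,d\rho=\tau\int\tr\big(D^2H(Z)\,DZ\,(I+\tau DZ)^{-1}DZ\big)\,d\rho.$$
Since $DZ(I+\tau DZ)^{-1}DZ\ge N^2$, we get
$$A_1\ge c\tau\DD,\qquad\DD:=\int\jb Z^{p-2-\sigma}|N|^2\,d\rho.$$

For $A_2$, take a smooth partition of unity $(\zeta_k)_{k\ge0}$ on $[1,\infty)$, with $\zeta_k$ supported in $[2^{k-1},2^{k+1}]$ and $|\zeta_k'|\le C2^{-k}$. We apply Lemma \ref{push} to the components of $g_k=\zeta_k(\jb Z)F\rho$, with $a=2^{k+1}$. On the support of $\zeta_k(\jb Z)$ we have $a\le4\jb Z$ and
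$$|\nabla g_k|\le C\big(\jb Z^{p-2}|DZ|+\jb Z^p+\Lambda\jb Z^{p-1}\big)\rho.$$
Summing over $k$, and then using \eqref{eq:ibp} with $m=p-1$,
\begin{align*}
|A_2|&\le C\tau\Lambda\Big(\int\jb Z^{p-1}|DZ|\,d\rho+j_{p+1}+\Lambda j_p\Big)\le C\tau\Lambda\Big(\int\jb Z^{p-1}|N|\,d\rho+\Lambda j_p\Big)\\
&\le C\tau\Lambda\big(\DD^{1/2}j_{p+\sigma}^{1/2}+\Lambda j_p\big)\le\frac c2\tau\DD+C\tau\Lambda^2j_{p+\sigma}.
\end{align*}
Finally, \eqref{eq:ibp} with $m=p-\sigma$ and the Cauchy-Schwarz inequality give $j_{p+2-\sigma}\le C\DD+C\Lambda^2j_{p-\sigma}$. Combining these estimates proves the claim.
\end{proof}

\section{Lipschitz estimates for Lipschitz potentials}

We now consider several steps $\rho_k=S_{V_k}\rho_{k-1}$, $m\le k\le n$, and set $u_k=\log\rho_k+V_k$. We assume
\begin{equation}\label{hypV}
\Lip(V_k)\le\Lambda\quad(m\le k\le n),\qquad\|V_k-V_{k-1}\|_\infty\le\tau\delta\quad(m<k\le n).
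\end{equation}
When discussing a single step $k>m$ we write $u=u_k$ and $u_0=u_{k-1}$. In the smooth setting, the equation $\rho_k=(\rho_{k-1}\circ T)\det DT$ implies
\begin{equation}\label{MA}
\big|u-u_0\circ T-\log\det DT\big|=|V_k-V_{k-1}\circ T|\le\tau(\Lambda|Z|+\delta).
\end{equation}

\begin{lemma}\label{two}
In the smooth setting, let $\lambda\ge1$ and $\beta=1-1/\lambda$. Let $(x,y)$ be a local maximum point in $\overline\Omega\times\overline\Omega$ of $\lambda u(x)-u(y)-\omega(|x-y|)$, with $r=|x-y|>0$ and $\omega$ smooth near $r$. Suppose that $\omega'(r)>0$ and $\beta\tau\omega'(r)\le r$. Then $|Tx-Ty|=r-\beta\tau\omega'(r)$ and
\begin{equation}\label{two1}
\lambda u(x)-u(y)\le\lambda u_0(Tx)-u_0(Ty)+\log\frac{(\det P)^\lambda}{\det Q}+2\tau\Lambda\omega'(r)+(1+\lambda)\tau\delta,
\end{equation}
where $P=DT(x)$ and $Q=DT(y)$. Moreover, if $W$ is the Hessian of $\omega(|\cdot|)$ at $x-y$,
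\begin{equation}\label{two2}
\lambda\,\xi\cdot(P-I)\xi-\zeta\cdot(Q-I)\zeta\le\tau(\xi-\zeta)\cdot W(\xi-\zeta)\qquad\text{for all }\xi,\zeta\in\R^d.
\end{equation}
\end{lemma}
\begin{proof}
Let $e=(x-y)/r$ and $\omega'=\omega'(r)$. If $x\in\partial\Omega$, then $\lambda Z(x)\cdot\nu(x)\ge\omega'\,e\cdot\nu(x)>0$ by strict convexity of $\Omega$, contradicting \eqref{bdry}. Hence $x\in\Omega$, $Z(x)=\omega'e/\lambda$, and $Tx=y+(r+\tau\omega'/\lambda)e\in\Omega$.

Since $0<\tau\omega'\le r+\tau\omega'/\lambda$, the point $z=y+\tau\omega'e$ also lies in $\Omega$. If $y\in\partial\Omega$, then $Z(y)=\omega'e-\mu\nu(y)$ for some $\mu\ge0$, so $Ty=z-\tau\mu\nu(y)\in\partial\Omega$. This gives
$$0<(Ty-z)\cdot\nu(Ty)=-\tau\mu\,\nu(y)\cdot\nu(Ty),$$
again contradicting \eqref{bdry}. So $y\in\Omega$ and $Z(y)=\omega'e$. The claims now follow from \eqref{MA} and from the second-order condition at an interior maximum.
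\end{proof}

We first deduce a Harnack inequality between two points at the same time.

\begin{proposition}\label{harnack}
Assume \eqref{hypV}, and let $\bar u$ be a constant such that $v_k:=u_k-\bar u\le0$ for $m\le k\le n$. Let $1<\lambda\le2$ and $\beta=1-1/\lambda$. Then, for all $x,y\in\overline\Omega$,
\begin{align}
\lambda v_n(x)-v_n(y)&\le\frac{|x-y|^2}{2\beta(t_n-t_m+\tau)}+(t_n-t_m)\Big(\frac{2\Lambda^2}\beta+3\delta\Big),\label{har1}\\
2v_n(x)-v_n(y)&\le\tfrac12D_\Omega^2+\|v_m\|_\infty+(t_n-t_m)(4\Lambda^2+3\delta).\label{har2}
\end{align}
\end{proposition}
\begin{proof}
We claim that the inequality
\begin{equation}\label{ind}
\lambda v_k(x)-v_k(y)\le\tfrac12a_k|x-y|^2+b_k\qquad(a_k>0,\ b_k\ge0)
\end{equation}
passes from $k-1$ to $k$, with
$$\frac1{a_k}=\frac1{a_{k-1}}+\beta\tau,\qquad b_k=b_{k-1}+\tau\Big(\frac{2\Lambda^2}\beta+3\delta\Big).$$
It suffices to prove this in the smooth setting, as the approximation alters $v_k\le0$ and $b_{k-1}$ only by $o(1)$. Write $a=a_k$, so that $\beta\tau a<1$. Let $(x,y)$ maximize $\lambda v_k(x)-v_k(y)-\frac a2|x-y|^2$. If $x=y$, the maximum is $(\lambda-1)v_k(x)\le0$. Otherwise Lemma \ref{two} applies, with $W=aI$.

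Let us check that $(\det P)^\lambda\le\det Q$. Let $w$ be a unit eigenvector of $Q$ with eigenvalue $\mathsf q$, and let $\mathsf p=w\cdot Pw>0$. Taking $(\xi,\zeta)=(w,0)$ in \eqref{two2} gives $\lambda(\mathsf p-1)\le\tau a<\lambda/(\lambda-1)$. Thus $s:=1-(\lambda-1)(\mathsf p-1)$ is positive. Taking $(\xi,\zeta)=(w,sw)$ gives
$$(\mathsf q-1)s^2\ge\lambda(\mathsf p-1)-\frac\lambda{\lambda-1}(1-s)^2=\lambda(\mathsf p-1)s,$$
that is, $\mathsf qs\ge\mathsf p$. By convexity $s\le\mathsf p^{1-\lambda}$, so $\mathsf q\ge\mathsf p^\lambda$. We multiply over an orthonormal eigenbasis of $Q$ and use Hadamard's inequality for $P$.

Since $a_{k-1}(1-\beta\tau a)=a$, inequality \eqref{two1} now yields
$$\lambda v_k(x)-v_k(y)-\frac a2r^2\le b_{k-1}-\frac{\beta\tau a^2r^2}2+2\tau\Lambda ar+3\tau\delta\le b_k,$$
and the claim is proved.

Starting from $\lambda=2$, $a_m=1$, $b_m=\|v_m\|_\infty$, we obtain \eqref{har2}. For \eqref{har1}, we use \eqref{semi} at step $m$ with $y=Tx$, which gives $\frac\tau2|Z(x)|^2\le-v_m(x)$. Using \eqref{semi} again,
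$$v_m(x)-v_m(y)\le|Z(x)||x-y|+\frac{|x-y|^2}{2\tau}\le-(\lambda-1)v_m(x)+\frac{|x-y|^2}{2\beta\tau}.$$
So \eqref{ind} holds with $a_m=1/(\beta\tau)$ and $b_m=0$.
\end{proof}

The second proposition turns a bound on the local oscillation into a Lipschitz bound.

\begin{proposition}\label{lip}
Assume \eqref{hypV} with $m<n$. Let $R>0$ and $A\ge1$ satisfy $16\Lambda R\le1$ and $8\delta R^2\le A$. Suppose that $u_k(x)-u_k(y)<A$ for $m\le k\le n$ and all $x,y\in\overline\Omega$ with $|x-y|\le R$. Then
$$\Lip(u_n)\le\max\Big\{\frac{2A}R,\ \min\Big\{2\Lip(u_m),\frac{8AR}{t_n-t_m}\Big\}\Big\}.$$
\end{proposition}
\begin{proof}
Let $0<r\le R$. If $\tau|Z(x)|\ge r$, the point $x+rZ(x)/|Z(x)|$ lies between $x$ and $Tx$, and \eqref{semi} gives $|Z(x)|\le A/r+r/2\tau$. So in all cases $\Lip(u_k)\le A/r+r/\tau$. If $A\tau\ge R^2$ we conclude by taking $r=R$.

Suppose then that $A\tau<R^2$. The choice $r=\sqrt{A\tau}$ gives $\Lip(u_m)\le2\sqrt{A/\tau}$. We set
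$$\kappa=\frac\tau{2AR},\qquad\theta_m=\max\Big\{\frac AR,\Lip(u_m)\Big\},\qquad\theta_k=\max\Big\{\frac AR,\Big(\frac1{\theta_{k-1}}+\frac\kappa2\Big)^{-1}\Big\}.$$
Then $\theta_k\le\theta_m\le2\sqrt{A/\tau}$. It follows that $\tau\theta_k\le2R$ and $\kappa\theta_k\le1$, and hence $\theta_{k-1}-\theta_k\le\kappa\theta_k^2$. Let $\phi(r)=2r-r^2/2R$, which satisfies $\phi(r)\ge r$ and $1\le\phi'\le2$ on $[0,R]$. We prove by induction that
$$u_k(x)-u_k(y)\le\theta_k\phi(|x-y|)\qquad\text{for }|x-y|\le R.$$
This gives $\Lip(u_n)\le2\theta_n$, which implies the statement.

The case $k=m$ is clear. The inductive step can be done in the smooth setting, because the strict inequality in the assumption survives the approximation. Suppose that $u_k(x)-u_k(y)-\theta_k\phi(|x-y|)$ has a positive maximum on $\{|x-y|\le R\}$, at a pair with distance $r$. Then $r>0$ and $\theta_k\phi(r)<A$, so $r<R$. Hence Lemma \ref{two} applies with $\lambda=1$, and $|Tx-Ty|=r$.

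Let $e=(x-y)/r$. In \eqref{two2} we take successively $\xi=\zeta$, $(\xi,\zeta)=(e,0)$ and $(\xi,\zeta)=(e,-e)$. We find
$$P\le Q,\qquad e\cdot Pe\le1,\qquad e\cdot(Q-P)e\ge4\tau\theta_k/R.$$
So all eigenvalues of $P^{-1}Q$ are at least $1$, and one of them is at least $1+4\tau\theta_k/R$. Since $\log(1+s)\ge s/4$ on $[0,8]$, we get $\log(\det Q/\det P)\ge\tau\theta_k/R$. Now \eqref{two1} gives
$$\frac{\tau\theta_k}R<(\theta_{k-1}-\theta_k)\phi(r)+4\tau\Lambda\theta_k+2\tau\delta\le\frac{\tau\theta_k}{2R}+\frac{\tau\theta_k}{4R}+\frac{\tau\theta_k}{4R},$$
a contradiction.
\end{proof}

\section{Sobolev and Lipschitz estimates for the Keller-Segel case}

\subsection{Estimates in arbitrary dimension}

We consider probability densities satisfying
\begin{equation}\label{sub}
\Ent(\rho)\le M\quad\text{if }d=2,\qquad\qquad\|\rho\|_r\le M\ \text{ for some fixed }r>d/2\quad\text{if }d\ge3.
\end{equation}
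In this subsection constants may depend on $\Omega,\chi,M,r$ and on the exponents, but never on $\tau$ or $n$. As in \cite{JL}, the entropy serves only to provide equi-integrability.

\begin{lemma}\label{interp}
There is $q_0>d$ such that every bounded density satisfying \eqref{sub} obeys, for all $\ep>0$ and $1\le p<\infty$,
$$\|\nabla h[\rho]\|_\infty^2\le C\|\rho\|_\infty,\qquad\|\nabla h[\rho]\|_{L^p(\rho)}\le\ep I_p(\rho)+C_\ep,\qquad\|\rho\|_\infty\le\ep I_{q_0}(\rho)^2+C_\ep.$$
In particular $1+I_p(\rho)$ and $1+J_p(\rho)$ are comparable for $p<\infty$.
\end{lemma}
\begin{proof}
Set $r=1$ if $d=2$. Under \eqref{sub}, $\|\rho\mathbf 1_{\rho>k}\|_{d/2}\to0$ uniformly as $k\to\infty$. Splitting the integral given by \eqref{green} at distance $R$, we get $|\nabla h[\rho]|\le CR\|\rho\|_\infty+CR^{-1}\|\rho\|_{d/2}$. Optimizing in $R$ proves the first inequality.

Let $a=d(p+1)/(d+p)\in(1,d)$, so that $1/(pa')=1/a-1/d$. By the H\"older and Hardy-Littlewood-Sobolev inequalities,
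$$\int|\nabla h[\rho]|^p\,d\rho\le\|\nabla h[\rho]\|_{pa'}^p\|\rho\|_a\le C\|\rho\|_a^{p+1}.$$
We apply the Gagliardo-Nirenberg inequality $\|g\|_{pa}\le C\|g\|_{W^{1,p}}^{1/(p+1)}\|g\|_{pd/2}^{p/(p+1)}$ to $g=(\rho^{1/p}-k^{1/p})_+$. This gives
$$\|\rho\|_a^{p+1}\le Ck^{p+1}+C(1+I_p^p)\,\|\rho\mathbf 1_{\rho>k}\|_{d/2}^p,$$
and the second inequality follows by taking $k$ large.

Similarly, for $q>d$ we have $\|g\|_\infty\le C\|g\|_{W^{1,q}}^\theta\|g\|_{qr}^{1-\theta}$ with $\theta=d/(d+r(q-d))$. Hence
$$\|\rho\|_\infty\le Ck+C(1+I_q)^{q\theta}\|\rho\mathbf 1_{\rho>k}\|_r^{1-\theta}.$$
If $d=2$, then $q\theta=2$ and we take $k$ large. If $d\ge3$, then $q\theta\to d/r<2$ as $q\to\infty$, and we take $q$ large.
\end{proof}

For a Keller-Segel chain and $n\ge1$ we write
$$Z_n=\nabla(\log\rho_n+V_n),\quad j_s(n)=\int\jb{Z_n}^s\,d\rho_n,\quad\HH_n=\int H(Z_n)\,d\rho_n,\quad K_n=1+\|\rho_n\|_\infty,$$
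where $H$ is the function in \eqref{H}.

\begin{lemma}\label{iter}
Suppose that $\rho_n$ satisfies \eqref{sub} for $n\ge1$. Then $\Lip(V_n)^2\le CK_n$ and, for $n\ge2$,
\begin{gather}
\HH_n+c\tau j_{p+2-\sigma}(n)\le\HH_{n-1}+C\tau(K_n+K_{n-1})\,j_{p+\sigma}(n),\label{it1}\\
\|V_n-V_{n-1}\|_\infty\le C\tau(K_n+K_{n-1})\,J_{q_0}(\rho_n).\label{it2}
\end{gather}
\end{lemma}
\begin{proof}
The first claim is contained in Lemma \ref{interp}. Let $K=K_n+K_{n-1}$ and $T_\theta=id+\theta\tau Z_n$. By displacement convexity of the $L^\infty$ norm, $(T_\theta)_\#\rho_n\le K$ for $\theta\in[0,1]$. So, for $1<s<\infty$,
$$\int\phi\,d(\rho_{n-1}-\rho_n)=\tau\int_0^1\!\!\int\nabla\phi(T_\theta)\cdot Z_n\,d\rho_n\,d\theta\le\tau K^{1/s'}J_s(\rho_n)\|\nabla\phi\|_{s'}.$$
By \eqref{CZ}, $\|\nabla(V_n-V_{n-1})\|_s\le C\tau K^{1/s'}J_s(\rho_n)$. With $s=q_0$, Morrey's inequality gives \eqref{it2}. With $s=p+\sigma$, H\"older's inequality gives
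$$\int\jb{Z_n}^{p-1}|\nabla(V_n-V_{n-1})|\,d\rho_n\le j_s(n)^{1/s'}K^{1/s}\|\nabla(V_n-V_{n-1})\|_s\le C\tau Kj_s(n).$$
Now \eqref{it1} follows from Proposition \ref{FP} with $\Lambda^2=CK$.
\end{proof}

\begin{theorem}\label{thm:cond}
Let $\Omega\subset\R^d$ be bounded and convex, and let $\tau,\chi>0$. Let $(\rho_n)_n$ be a Keller-Segel chain such that $\rho_n$ satisfies \eqref{sub} for $n\ge1$. Then, for all $n\ge1$,
\begin{align}
J_p(\rho_n)+I_p(\rho_n)&\le C(1+t_n^{-1/2})\qquad(1\le p<\infty),\label{m1}\\
J_\infty(\rho_n)+\Lip(\log\rho_n)+\|\rho_n\|_\infty&\le C(1+t_n^{-1}),\label{m2}
\end{align}
where $C$ depends only on $\Omega,\chi,M,r,p$. If moreover $I_p(\rho_0)\le L$ for some $p\in[1,\infty]$, then
\begin{equation}\label{m3}
\sup_{n\ge1}\big(J_p(\rho_n)+I_p(\rho_n)\big)\le C,
\end{equation}
where $C$ now also depends on $L$.
\end{theorem}
\begin{proof}
By Lemma \ref{interp} it is enough to estimate $J_p(\rho_n)$ and $K_n$.

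\emph{Step 1: proof of \eqref{m1}.} By Jensen's inequality it suffices to treat exponents $q\ge q_0$. Let $y_n=j_q(n)^{2/q}$. Lemma \ref{interp} gives
\begin{equation}\label{Ky}
K_n\le\ep y_n+C_\ep.
\end{equation}
By \eqref{onestep} we have $y_n\le C(\tau^{-1}+K_n)$, and therefore $y_n\le C_0(1+\tau^{-1})$ for all $n\ge1$. We prove by induction that $y_n\le B_n:=B(1+1/t_n)$, for a large constant $B\ge C_0$. The case $n=1$ has just been established.

Let $n\ge2$, and suppose that $y_{n-1}\le B_{n-1}$ but $y_n>B_n$. Then $y_{n-1}/y_n\le n/(n-1)\le2$. We use \eqref{it1} with $p=q$ and $\sigma=0$, together with $j_{q+2}(n)\ge j_q(n)y_n$:
$$1+c\tau y_n-C\tau(K_n+K_{n-1})\le\Big(\frac{y_{n-1}}{y_n}\Big)^{q/2}\le1+\frac{2^q}n.$$
Choosing $\ep$ small in \eqref{Ky} and then $B$ large, we have $C(K_n+K_{n-1})\le\frac c2y_n$. As $\tau y_n>B/n$, we get $cB/2\le2^q$, which is false for large $B$. This proves \eqref{m1}. By \eqref{Ky}, we also have $K_n\le C(1+1/t_n)$.

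\emph{Step 2: proof of \eqref{m3} for $p<\infty$.} Inequality \eqref{crude} and Lemma \ref{interp} give $J_p(\rho_n)\le C(1+I_p(\rho_{n-1}))$ for all $n\ge1$. Let $q=q_0$, $\sigma=1/((p+1)q^2)$ and $Y_n=\max_{1\le k\le n}\HH_k\ge1$. Then
$$Y_1\le C(1+L^p),\qquad Y_n\le C_1Y_{n-1}\quad(n\ge2).$$
Suppose that $k\le n$ and $t_n\le1$. By \eqref{Ky}, H\"older's inequality and Step 1,
\begin{gather*}
K_k\le Cj_q(k)^{2/q}\le Cj_1(k)^{2/q^2}j_{q+1}(k)^{2(q-1)/q^2}\le CY_n\,t_k^{-1+1/q^2},\\
j_{p+\sigma}(k)\le j_p(k)^{1-\sigma}j_{p+1}(k)^\sigma\le CY_n\,t_k^{-1/(2q^2)}.
\end{gather*}
Summing \eqref{it1}, and using $t_{k-1}\ge t_k/2$ for $k\ge2$, we obtain
$$Y_n\le Y_1+C_2Y_n^2\,t_n^{1/(2q^2)}.$$
Choose $t_*\in(0,1]$, depending on the upper bound for $Y_1$, such that $4C_1^2C_2Y_1t_*^{1/(2q^2)}\le1$. If $Y_{n-1}\le2Y_1$ and $t_n\le t_*$, then $Y_n\le2C_1Y_1$, and the last inequality improves this to $Y_n\le2Y_1$. Thus $Y_n\le2Y_1$ as long as $t_n\le t_*$. For $t_n>t_*$ we use \eqref{m1}.

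\emph{Step 3: proof of \eqref{m2}.} Let $t=\min\{t_n,1\}$. If $t\le8\tau$, then \eqref{semi} gives $J_\infty(\rho_n)\le8D_\Omega/t$. Otherwise let $k=\lfloor t/4\tau\rfloor$, so that $t/8\le k\tau\le t/4$. For $n-2k\le i\le n$ we have $t_i\ge t/2$. By Step 1 and Lemma \ref{iter}, condition \eqref{hypV} holds in this range with
$$\Lambda=Ct^{-1/2},\qquad\delta=Ct^{-3/2}.$$
Also $|V_i|\le D_\Omega\Lambda$ and $|\Omega|^{-1}\le\max\rho_i\le C/t$, so $|\max u_i|\le Ct^{-1/2}$. We can therefore choose $\bar u$ such that $-Ct^{-1/2}\le\max v_i\le0$ for all these $i$.

For $n-k\le i\le n$ we apply \eqref{har1} between the steps $i-k$ and $i$:
$$\lambda v_i(x)-v_i(y)\le\frac C{\lambda-1}\Big(\frac{|x-y|^2}t+1\Big)+Ct^{-1/2}.$$
Taking $\lambda=2$ and $x$ a maximum point, we get $-v_i\le C/t$. Taking next $\lambda=1+\sqrt t$, we get
$$u_i(x)-u_i(y)\le-\sqrt t\,v_i(x)+Ct^{-1/2}\le Ct^{-1/2}\qquad\text{for }|x-y|\le\sqrt t.$$
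So Proposition \ref{lip} applies with $m=n-k$, $R=c\sqrt t$ and $A=C't^{-1/2}$, for $c$ small and $C'$ large. It gives $J_\infty(\rho_n)=\Lip(u_n)\le C/t$.

\emph{Step 4: proof of \eqref{m3} for $p=\infty$.} Step 2 with exponent $q_0$ bounds $J_{q_0}(\rho_n)$, and hence $K_n$, for all $n\ge1$. So \eqref{hypV} holds from $m=1$ on, with $\Lambda,\delta\le C$, and $|\max u_n|\le C$. By \eqref{crude} we have $\Lip(u_1)\le C$. Then \eqref{har2} bounds the oscillation of $u_n$ for $t_n\le1$, and Proposition \ref{lip} gives $\Lip(u_n)\le C$ for these $n$. For $t_n>1$ we use \eqref{m2}.
\end{proof}

\subsection{The two-dimensional model}

Let $d=2$. The logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL} implies that, for $f\ge0$ on $\Omega$ with mass $\mu\le1$,
\begin{equation}\label{HLS}
2\iint\log\frac{D_\Omega}{|x-y|}f(x)f(y)\,dx\,dy\le\mu\int f\log f+C.
\end{equation}
Hence $(1-\chi/8\pi)\Ent\le\FF+C$ for $\chi\le8\pi$. The interaction term is weakly continuous on sublevel sets of $\Ent$. So, for $\chi<8\pi$, each step of the scheme has a minimizer and the entropy stays bounded.

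For $\chi=8\pi$ the energy is still bounded from below, but we must rule out concentration. We adapt two classical devices: the improvement of \eqref{HLS} for measures which are not concentrated (compare \cite{ChenLi}), and localized second moments with a symmetrized Green function \cite{SS}. For the critical equation in continuous time, see \cite{Suz}.

\begin{proposition}\label{crit}
Let $d=2$, $\chi=8\pi$, $e_0\in\R$ and $\bar t>0$. There exist $\tau_0,M>0$, depending only on $\Omega,e_0,\bar t$, with the following property. If $\tau\le\tau_0$, $\Ent(\rho_0)\le e_0$ and $\rho_0,\dots,\rho_n$ is a JKO sequence with $t_n\le\bar t$, then $\Ent(\rho_n)\le M$ and the next minimization problem has a solution.
\end{proposition}
\begin{proof}
Along the scheme we have $\FF\le e_0$ and $\sum_kW_2^2(\rho_k,\rho_{k-1})\le C\tau$. In particular $W_2(\rho_k,\rho_l)\le C|t_k-t_l|^{1/2}$. Let $\delta_*(\rho)=\min_{x\in\overline\Omega}W_2(\rho,\delta_x)$.

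\emph{Step 1: if $\FF(\rho)\le e_0$ and $\delta_*(\rho)\ge c>0$, then $\Ent(\rho)\le M(c)$.} There is $\ep=\ep(c)>0$ such that every square of side $\ep$ has mass at most $1-\ep$. Take a square grid of mesh $\ep$, translated uniformly at random. Two points $x,y$ lie in different cells with probability at most $2|x-y|/\ep$, and $|x-y|\log(D_\Omega/|x-y|)\le D_\Omega$. Applying \eqref{HLS} in each cell and averaging,
$$4\pi\iint G\,d\rho\,d\rho\le(1-\ep)\int\rho\log_+\rho+C_\ep.$$
Hence $\ep\,\Ent(\rho)\le e_0+C_\ep$.

\emph{Step 2: there is $R>0$ such that, if $\FF(\mu_j)\le e_0$ and $\mu_j\rightharpoonup\delta_{x_0}$, then $B_{3R}(x_0)\subset\Omega$.} Let $d(y)=\dist(y,\partial\Omega)$. Comparison with the Green function of a supporting half-plane gives
$$2\pi G(x,y)\le\log\frac{|x-y|+2d(y)}{|x-y|}.$$
Together with \eqref{HLS} this yields $\iint\log(|x-y|+2d(y))\,d\mu_j\,d\mu_j\ge-C$. By upper semicontinuity, $\log(2d(x_0))\ge-C$.

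\emph{Step 3: a backward estimate.} Suppose that $B_{3R}\subset\Omega$, taking the centre as origin. Fix $\zeta\in C_c^\infty(B_{2R})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_R$, and set
$$\phi_b=\zeta|x-b|^2+1-\zeta,\qquad\VV(\rho)=\inf_{b\in\R^2}\int\phi_b\,d\rho.$$
If $W_2(\rho,\delta_0)\le R/4$, the infimum is attained at a point $b$ with $\int\zeta(x-b)\,d\rho=0$ and $|b|\le R/2$. Consequently
\begin{equation}\label{var}
\int_{B_R}|x-b|^2\,d\rho+\rho(\Omega\setminus B_R)+\Big|\int_{B_R}(x-b)\,d\rho\Big|\le C\VV(\rho).
\end{equation}
Suppose that $\rho=\rho_k$, $k\ge1$, is such a measure, and let $\phi=\phi_b$. By Lemma \ref{chain}, \eqref{EL} and Taylor's formula,
$$\VV(\rho_{k-1})\le\int\phi\circ T\,d\rho\le\VV(\rho)-\tau\Big(\int\Delta\phi\,d\rho+4\pi\iint\Gamma\,d\rho\,d\rho\Big)+CW_2^2(\rho_k,\rho_{k-1}),$$
where $\Gamma=\nabla\phi(x)\cdot\nabla_xG+\nabla\phi(y)\cdot\nabla_yG$.

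Write $G=-\frac1{2\pi}\log|x-y|+g$. The function $g$ is symmetric, harmonic in each variable, and bounded on $B_{5R/2}\times\Omega$ by the maximum principle. It follows that $|\Gamma|\le C$ on $\Omega\times\Omega$, and that on $B_R\times B_R$
$$\Gamma=-\frac1\pi+2\nabla_xg(b,b)\cdot(x-b)+2\nabla_yg(b,b)\cdot(y-b)+O(|x-b|^2+|y-b|^2).$$
Let $\mu=\rho(B_R)\le1$. By \eqref{var}, the bracket above is at least $4\mu-4\mu^2-C\VV(\rho)\ge-C\VV(\rho)$. Thus
\begin{equation}\label{back}
\VV(\rho_{k-1})\le(1+C\tau)\VV(\rho_k)+CW_2^2(\rho_k,\rho_{k-1})\qquad\text{whenever }W_2(\rho_k,\delta_0)\le R/4.
\end{equation}

\emph{Step 4: there are $c,\tau_0>0$ such that $\delta_*(\rho_n)\ge c$ for $\tau\le\tau_0$ and $t_n\le\bar t$.} If not, there are JKO sequences $\rho^j$, with steps $\tau_j\to0$, and indices with $n_j\tau_j\le\bar t$, such that $\rho^j_{n_j}\rightharpoonup\delta_{x_0}$. By Step 2 we can apply Step 3 around $x_0$. There is $s>0$, depending only on $\Omega$ and $e_0$, such that for large $j$ the condition in \eqref{back} holds for all $k$ between $k_j=(n_j-\lfloor s/\tau_j\rfloor)_+$ and $n_j$. Then
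$$\VV(\rho^j_{k_j})\le e^{Cs}\big(\VV(\rho^j_{n_j})+C\tau_j\big)\to0.$$
By \eqref{var}, a subsequence of $\rho^j_{k_j}$ also converges to a Dirac mass. After at most $2\bar t/s+1$ repetitions we find that the initial data converge to a Dirac mass. This contradicts $\Ent(\rho_0^j)\le e_0$.

Steps 1 and 4 bound $\Ent(\rho_n)$. In the next minimization problem, any competitor $\rho$ which is at least as good as $\rho_n$ satisfies $\FF(\rho)\le e_0$ and $W_2^2(\rho,\rho_n)\le C\tau$. So $\delta_*(\rho)\ge c/2$ if $\tau_0$ is small enough. By Step 1 these competitors have bounded entropy, and a minimizer exists.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be bounded and convex, and let $\Ent(\rho_0)\le e_0<\infty$.
\begin{enumerate}
\item[(i)] If $\chi<8\pi$, then for every $\tau>0$ every JKO sequence satisfies \eqref{m1} and \eqref{m2} for all $n\ge1$, with $C=C(\Omega,\chi,e_0,p)$. If $I_p(\rho_0)\le L$ for some $p\in[1,\infty]$, it also satisfies \eqref{m3}, with $C=C(\Omega,\chi,e_0,p,L)$.
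\item[(ii)] If $\chi=8\pi$ and $\bar t>0$, then for $\tau\le\tau_0(\Omega,e_0,\bar t)$ the scheme is well defined up to time $\bar t$. The same estimates hold for $t_n\le\bar t$, with constants which also depend on $\bar t$.
\item[(iii)] If $\chi=8\pi$ and $\Omega$ is the unit disc, then every infinite JKO sequence satisfies $\sup_{n\ge1}I_p(\rho_n)=\infty$ for all $p\in[1,\infty]$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{chain}, JKO sequences are Keller-Segel chains. Their entropy is bounded by $(1-\chi/8\pi)^{-1}(e_0+C)$ in case (i), and by Proposition \ref{crit} in case (ii). Both statements follow from Theorem \ref{thm:cond}.

For (iii), a bound on $I_p(\rho_n)\ge I_1(\rho_n)$ would bound $\rho_n$ in $L^2$, and hence would bound the entropy. By \eqref{m2} the functions $\log\rho_n$ would be equi-Lipschitz. Moreover
$$\tau^2\sum_nJ_2(\rho_n)^2=\sum_nW_2^2(\rho_n,\rho_{n-1})<\infty.$$
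So a subsequence would converge uniformly to a density $\rho$ with $\log\rho-8\pi h[\rho]$ constant. Then $v=8\pi h[\rho]$ would solve $-\Delta v=\kappa e^v$, with $v=0$ on $\partial\Omega$ and $\kappa\int e^v=8\pi$. This is classically impossible \cite{CLMP}, since the Cauchy-Schwarz inequality and Pohozaev's identity give
$$16\pi\le\frac12\int_{\partial\Omega}(\partial_\nu v)^2=2\kappa\int(e^v-1)<16\pi.\qedhere$$
\end{proof}

Since $I_p$ and the $L^\infty$ norm are weakly lower semicontinuous, their bounds pass to every limit curve of the scheme as $\tau\to0$.

\begin{remark}
In (i), the exponents $1/2$ and $1$ cannot be lowered, as can be seen at $n=1$. Let $\rho_0$ be proportional to $1+\cos(x_1/\ell)$, and let $\phi=\ell\cos(x_1/\ell)$. Then $\int\phi\,d\rho_0\ge\ell/4$ for small $\ell$. An integration by parts, the trace inequality and \eqref{m1} give $\int\phi\,d\rho_1\le C\ell^2\tau^{-1/2}$ for $\tau\le1$. Taking $\ell=c\sqrt\tau$ with $c$ small, we get
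$$\tau J_p(\rho_1)\ge W_1(\rho_0,\rho_1)\ge\ell/8,$$
so $J_p(\rho_1)\ge c\,t_1^{-1/2}/8$ for every $p$. If instead $\rho_0$ vanishes on a ball of radius $2a$ contained in $\Omega$, then the positivity of $\rho_1$ forces $J_\infty(\rho_1)\ge a/t_1$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AC} B. Andrews, J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, \emph{J. Differential Equations} 246 (2009).
\bibitem{Caf} L. A. Caffarelli, Boundary regularity of maps with convex potentials II, \emph{Ann. of Math.} 144 (1996).
\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, \emph{Comm. Math. Phys.} 143 (1992).
\bibitem{CS} T. Caillet, F. Santambrogio, Fisher information and continuity estimates for nonlinear but 1-homogeneous diffusive PDEs (via the JKO scheme), arXiv:2407.03758.
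\bibitem{CL} E. Carlen, M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, \emph{Geom. Funct. Anal.} 2 (1992).
\bibitem{ChenLi} W. Chen, C. Li, Prescribing Gaussian curvatures on surfaces with conical singularities, \emph{J. Geom. Anal.} 1 (1991).
\bibitem{Cou} F. Coudreuse, Li-Yau-Hamilton inequality on the JKO scheme for the granular-medium equation, arXiv:2510.09231.
\bibitem{DMSV} G. De Philippis, A. R. M\'esz\'aros, F. Santambrogio, B. Velichkov, BV estimates in optimal transportation and applications, \emph{Arch. Ration. Mech. Anal.} 219 (2016).
\bibitem{DS} S. Di Marino, F. Santambrogio, JKO estimates in linear and non-linear Fokker-Planck equations, and Keller-Segel: $L^p$ and Sobolev bounds, arXiv:1911.10999.
\bibitem{Elbar} C. Elbar, Sobolev estimates for the Keller-Segel system and applications to the JKO scheme, arXiv:2410.15095.
\bibitem{FS} V. Ferrari, F. Santambrogio, Lipschitz estimates on the JKO scheme for the Fokker-Planck equation on bounded convex domains, arXiv:2007.08192.
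\bibitem{Fromm} S. J. Fromm, Potential space estimates for Green potentials in convex domains, \emph{Proc. Amer. Math. Soc.} 119 (1993), 225--233.
\bibitem{Ham} R. S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).
\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} 329 (1992).
\bibitem{JKO} R. Jordan, D. Kinderlehrer, F. Otto, The variational formulation of the Fokker-Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998).
\bibitem{Lee} P. W. Y. Lee, The Harnack inequality and the Jordan-Kinderlehrer-Otto scheme, arXiv:1509.01894.
\bibitem{LM} S. Lisini, E. Mainini, Smoothing effect and uniqueness for aggregation diffusion models, arXiv:2608.23734.
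\bibitem{OTAM} F. Santambrogio, \emph{Optimal Transport for Applied Mathematicians}, Birkh\"auser, 2015.
\bibitem{ST} F. Santambrogio, G. Toshpulatov, Strong $L^2H^2$ convergence of the JKO scheme for the Fokker-Planck equation, arXiv:2206.13301.
\bibitem{SS} T. Senba, T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, \emph{Adv. Differential Equations} 6 (2001).
\bibitem{Suz} T. Suzuki, Exclusion of boundary blowup for 2D chemotaxis system provided with Dirichlet boundary condition for the Poisson part, \emph{J. Math. Pures Appl.} 100 (2013).
\end{thebibliography}

\end{document}
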